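\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\hdim}{\mathrm{hdim}}
\newcommand{\g}{\mathsf{g}}

\title{Comparing Schwarz genera without joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Schwarz genus of a fibration counts how many open sets with partial sections are needed to
cover the base. Pave\v si\'c proved that two fibrations over the same base have equal genera if
they are related by a fibrewise map that is sufficiently highly connected on the fibres. We give
an elementary proof of this theorem, with the same numerical bound, which works directly with
open covers. It uses no joins and no homology, and disconnected fibres need no separate
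treatment. The proof is an induction on the number of open sets, in which one lemma about
barycentric subdivision is applied twice.
\end{abstract}
\maketitle

%=====================================================================
\section{Introduction}
%=====================================================================

Background on the Schwarz genus $\g(\xi)$ of a fibration $\xi$ can be found in \cite{Schwarz} and
\cite[Section 9.3]{CLOT}. Its two best known instances, the Lusternik-Schnirelmann category and the
topological complexity, are treated in \cite{CLOT} and \cite{Farber}. For us all three invariants
count open sets, so a fibration with a global section has genus 1.

The purpose of this note is to simplify the proof of Pave\v si\'c's comparison theorem
\cite[Theorem 2.8]{Pav}. Suppose that a fibrewise map from $\xi$ to $\xi'$ over a base $B$
restricts to a $(c+k)$-equivalence between $(c-1)$-connected fibres, where $c,k\ge 0$. The theorem
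asserts that $\g(\xi)=\g(\xi')$ as soon as $\dim(B)<(c+1)\cdot\g(\xi')+k$. It accounts for the
result of F\'elix, Halperin and Thomas \cite{FHT} on the category of skeleta, and it leads to
similar results for topological complexity.

The proof in \cite{Pav} has four ingredients: the construction of the $n$-fold fibrewise join as
a fibration, Schwarz's theorem that this fibration has a section exactly when the genus is at most
$n$, an estimate for the connectivity of a join of maps, and the lifting of a single section. The
third is obtained from the K\"unneth and Whitehead theorems when the fibres are connected, and
otherwise from an argument with universal covers whose details are omitted there. It can be
shortened by counting cells in CW-models, but that leaves the first two ingredients in place. The
related comparison arguments in \cite[proof of Proposition 2.6]{Dra} and \cite[Section 6]{EFMO}
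also pass through fibrewise joins.

We keep only the fourth ingredient, which is the case of genus one. The other three are replaced by
Lemma \ref{lem:shrink}: any chosen member of a cover can absorb the $c$-skeleton of a fine
triangulation, and the part of the base left to the other members then has homotopy dimension at
most $\dim(B)-c-1$. By induction, the sections of $\xi'$ over that part can be traded for sections
of $\xi$. A second application, with a different member chosen, completes the proof.

The geometry behind this lemma is classical. The deformation of the complement of a skeleton onto
the dual skeleton is a standard source of upper bounds for the category, see for example
\cite[Propositions 2.4 and 3.1]{Dra}. The idea of using connectivity to lower the dimension of the
members of a categorical cover goes back at least to Singhof's work \cite{Singhof} on covering
manifolds by balls. Our contribution is the two-step induction of Proposition \ref{prop:induction},
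which we have not seen elsewhere. Section 2 contains the complete proof of the comparison theorem
(Theorem \ref{thm:main}) and of its version for different bases. In Section 3 we recall how the
results on skeleta follow.

Throughout, fibrations are Hurewicz fibrations, and complexes may be infinite and carry the weak
topology. We write $\hdim(B)$ for the least dimension of a CW-complex homotopy equivalent to $B$,
with $\hdim(\emptyset)=-1$. Since the induction passes to open subsets, base spaces are not assumed
to be connected unless we say so.

%=====================================================================
\section{Comparison of genera through open covers}
%=====================================================================

For a fibration $\xi\colon E\to B$, the inequality $\g(\xi)\le n$ means that $B$ is the union of
$n$ open sets, possibly empty, over each of which $\xi$ has a section. A \emph{morphism}
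$f\colon\xi\to\xi'$ \emph{over} $B$ is a map $f\colon E\to E'$ of total spaces with $\xi'f=\xi$.
Composition with $f$ turns partial sections of $\xi$ into partial sections of $\xi'$, so
\begin{equation}\label{eq:easy}
\g(\xi')\le\g(\xi).
\end{equation}
We denote by $f_b\colon F_b\to F'_b$ the restriction of $f$ to the fibres over $b\in B$. Up to
homotopy equivalence, this map depends only on the path component of $b$.

A space is \emph{$(-1)$-connected} if it is non-empty. A map is an \emph{$r$-equivalence}
($r\ge 0$) if, for all base-points, it induces bijections on $\pi_i$ for $i<r$ and a surjection on
$\pi_r$; in particular, its image must meet every path component. By the exact homotopy sequence,
a fibration that is an $r$-equivalence has $(r-1)$-connected fibres.

We will quote three textbook facts.
\begin{itemize}
\item[(F1)] Every map can be written as $qj$, where $j$ is a homotopy equivalence and $q$ is a
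fibration. A morphism of fibrations over $B$ that is a homotopy equivalence of total spaces is a
fibre homotopy equivalence \cite[Sections 7.3 and 7.5]{May}.
\item[(F2)] Every CW-complex is homotopy equivalent to a simplicial complex of the same dimension
\cite[Theorem 2C.5]{Hatcher}.
\item[(F3)] Given an open cover of a simplicial complex, there is a subdivision in which every
closed simplex lies in a member of the cover \cite[Theorem 16.4]{Munkres}.
\end{itemize}

The first three lemmas are standard as well, and we include their proofs for completeness.

\begin{lemma}\label{lem:pullback}
Let $\xi\colon E\to B$ be a fibration and $h\colon X\to B$ a map. Then $\g(h^*\xi)\le\g(\xi)$, with
equality if $h$ is a homotopy equivalence. In particular, if $\xi$ has a section over a deformation
retract of a subspace $W\subseteq B$, then it has a section over $W$.
\end{lemma}
\begin{proof}
A section of $\xi$ over $U$ pulls back to a section of $h^*\xi$ over $h^{-1}(U)$. Conversely, let
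$j$ be a homotopy inverse of $h$. A section of $h^*\xi$ over $V\subseteq X$ amounts to a map
$s\colon V\to E$ with $\xi s=h|_V$. On $j^{-1}(V)$ the map $\xi sj=hj$ is homotopic to the inclusion
into $B$. By lifting the homotopy we deform $sj$ to a section of $\xi$ over $j^{-1}(V)$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\xi$ be a fibration with $(c-1)$-connected fibres ($c\ge0$) over a CW-complex $B$. Every
section of $\xi$ over a subcomplex $A$, possibly empty, extends over $A\cup B^{(c)}$.
\end{lemma}
\begin{proof}
We extend over the cells in order of dimension. Let $p\colon T\to D^i$ be the pullback of $\xi$
along the characteristic map of a cell of dimension $i\le c$. Since $D^i$ is contractible, $T$ is
$(c-1)$-connected, so the section already given over $\partial D^i$ extends to a map
$t\colon D^i\to T$. The linear homotopy from $pt$ to the identity is stationary on $\partial D^i$.
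Lifting it relative to $\partial D^i$ deforms $t$ to the required section.
\end{proof}

The next lemma is the case of genus one (compare \cite[Proposition 2.4]{Pav}).

\begin{lemma}\label{lem:one}
Let $f\colon\xi\to\xi'$ be a morphism over a CW-complex $B$ of dimension at most $r$, such that
every $f_b$ is an $r$-equivalence. If $\xi'$ has a section $\sigma'$, then $\xi$ has a section.
\end{lemma}
\begin{proof}
Write $f=qj$ as in (F1). Then $j\colon\xi\to\xi'q$ is a fibre homotopy equivalence, so we may
assume that $f$ itself is a fibration. Every fibre of $f$ is a fibre of some $f_b$, and is therefore
$(r-1)$-connected. By Lemma \ref{lem:extend} the pullback of $f$ along $\sigma'$ has a section.
This gives a map $\sigma\colon B\to E$ with $f\sigma=\sigma'$, and then
$\xi\sigma=\xi'\sigma'=1_B$.
\end{proof}

We now come to the geometric step.

\begin{lemma}\label{lem:shrink}
Let $d>c\ge0$, and let $\eta$ be a fibration with $(c-1)$-connected fibres over a simplicial
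complex $B$ of dimension at most $d$. Suppose that $B=U\cup V$, where $U$ and $V$ are open and
$\eta$ has a section over $U$. Then there is an open cover $B=U'\cup V'$ such that $\eta$ has a
section over $U'$, and
$$V'\subseteq V,\qquad \hdim(V')\le d-c-1.$$
\end{lemma}
\begin{proof}
By (F3) we may assume that every closed simplex lies in $U$ or in $V$. Let $A$ be the subcomplex
formed by the simplices that lie in $U$ or have dimension at most $c$. Then
$B\setminus A\subseteq V$, and $\eta$ has a section over $A$ by Lemma \ref{lem:extend}.

The simplices of the barycentric subdivision of $B$ correspond to strictly increasing chains of
simplices of $B$. Let $L$ be the subcomplex given by the chains with no member in $A$. It is
disjoint from $A$. The members of such a chain have distinct dimensions between $c+1$ and $d$, so
$\dim(L)\le d-c-1$.

Each simplex of the barycentric subdivision is spanned by a face in $A$ and the opposite face in
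$L$, one of which may be empty. Hence every point outside $A\cup L$ can be written uniquely as
$(1-t)a+tl$, where $0<t<1$ and the points $a\in A$ and $l\in L$ lie in a common simplex of the
subdivision. Sliding along these segments gives deformation retractions of
$$U':=B\setminus L\ \text{ onto }A\qquad\text{and of}\qquad V':=B\setminus A\ \text{ onto }L.$$
They are continuous because they are continuous on each simplex. The open sets $U'$ and $V'$ cover
$B$, the fibration $\eta$ has a section over $U'$ by Lemma \ref{lem:pullback}, and
$\hdim(V')\le\dim(L)$.
\end{proof}

\begin{proposition}\label{prop:induction}
Let $r\ge c\ge0$ and $n\ge1$. Let $f\colon\xi\to\xi'$ be a morphism over $B$ such that every $F'_b$
is $(c-1)$-connected and every $f_b$ is an $r$-equivalence. If
$$\g(\xi')\le n\qquad\text{and}\qquad\hdim(B)\le r+(n-1)(c+1),$$
then $\g(\xi)\le n$.
\end{proposition}
\begin{proof}
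We use induction on $n$, for all bases at once. By (F2) and Lemma \ref{lem:pullback} we may pull
back along a homotopy equivalence and assume that $B$ is a simplicial complex of dimension at most
$r+(n-1)(c+1)$. The case $n=1$ is Lemma \ref{lem:one}, so let $n\ge2$. Since $r\ge c$, the fibres
of $\xi$ are also $(c-1)$-connected.

Say that an open cover $U_1,\ldots,U_n$ of $B$ has \emph{type} $(\eta_1,\ldots,\eta_n)$ if the
fibration $\eta_i$ has a section over $U_i$ for each $i$. We claim that, both for $\eta=\xi$ and for
$\eta=\xi'$,
\begin{equation}\label{eq:step}
\text{a cover of type }(\eta,\xi',\ldots,\xi')\text{ yields a cover of type }(\eta,\xi,\ldots,\xi).
\end{equation}
Indeed, apply Lemma \ref{lem:shrink} to $\eta$, with $U=U_1$ and $V=U_2\cup\ldots\cup U_n$. The
resulting set $V'\subseteq V$ satisfies $\g(\xi'|_{V'})\le n-1$ and $\hdim(V')\le r+(n-2)(c+1)$.
By the inductive hypothesis, $V'$ is the union of $n-1$ open sets over which $\xi$ has sections.
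These sets are open in $B$, and together with $U'$ they form the required cover.

By assumption there is a cover of type $(\xi',\ldots,\xi')$. We transform it as follows:
$$(\xi',\xi',\ldots,\xi')\ \Longrightarrow\ (\xi',\xi,\ldots,\xi)\ \Longrightarrow\
(\xi,\xi',\ldots,\xi')\ \Longrightarrow\ (\xi,\xi,\ldots,\xi).$$
The first and the last step are \eqref{eq:step}, with $\eta=\xi'$ and $\eta=\xi$ respectively. In
the middle step we interchange the first two sets, and compose the sections over the remaining sets
with $f$. The final cover shows that $\g(\xi)\le n$.
\end{proof}

The comparison theorem is the case $n=\g(\xi')$.

\begin{theorem}[Pave\v si\'c, Theorem 2.8 in \cite{Pav}]\label{thm:main}
Let $f\colon\xi\to\xi'$ be a morphism of fibrations over a path-connected space $B$, and let
$c,k\ge0$. Assume that, for some $b\in B$, the fibre $F'_b$ is $(c-1)$-connected and $f_b$ is a
$(c+k)$-equivalence. If
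$$k>\hdim(B)-(c+1)\cdot\g(\xi'),$$
then $\g(\xi)=\g(\xi')$.
\end{theorem}
\begin{proof}
By \eqref{eq:easy} it suffices to prove that $\g(\xi)\le n$ when $n=\g(\xi')$ is finite. As $B$ is
path-connected, the assumptions on $F'_b$ and $f_b$ hold for all $b$. With $r=c+k$ the numerical
assumption reads
$$\hdim(B)\le n(c+1)+k-1=r+(n-1)(c+1),$$
so Proposition \ref{prop:induction} applies.
\end{proof}

In \cite{Pav} the condition $k\ge0$ is stated in Proposition 2.7 and is tacit in the theorem. It
cannot be dropped. To see this, let $\xi$ be the path fibration of $\mathbb{C}P^2$, and let $\xi'$
be the pullback of the path fibration of $S^4$ along the collapse map $\mathbb{C}P^2\to S^4$. Then
$\g(\xi)=3$ and $\g(\xi')=2$. The natural morphism $\xi\to\xi'$ restricts to a 1-equivalence
$\Omega\mathbb{C}P^2\to\Omega S^4$, so all the other assumptions hold with $c=3$ and $k=-2$.

Because Proposition \ref{prop:induction} needs only an upper bound for $\g(\xi')$, it also gives the
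statement for two different bases \cite[Corollary 2.9]{Pav}.

\begin{corollary}\label{cor:bases}
Let $\xi\colon E\to B$ and $\xi'\colon E'\to B'$ be fibrations over path-connected spaces, and let
$f\colon E\to E'$ and $\bar f\colon B\to B'$ satisfy $\xi'f=\bar f\xi$. Assume that $\xi'$ has
$(c-1)$-connected fibres and that $f$ restricts to a $(c+k)$-equivalence of fibres, where
$c,k\ge0$. If $k>\hdim(B)-(c+1)\cdot\g(\xi')$, then $\g(\xi)\le\g(\xi')$.
\end{corollary}
\begin{proof}
We may assume that $n=\g(\xi')$ is finite. Lemma \ref{lem:pullback} gives $\g(\bar f^*\xi')\le n$.
Now apply Proposition \ref{prop:induction}, with $r=c+k$, to the morphism $\xi\to\bar f^*\xi'$
induced by $f$.
\end{proof}

%=====================================================================
\section{Applications}
%=====================================================================

The applications in \cite[Section 3]{Pav} use the comparison of genera only through Corollary
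\ref{cor:bases}. We illustrate this with two of them. Let $h\colon X\to Y$ be an $m$-equivalence
between $(c-1)$-connected CW-complexes, where $m\ge c\ge1$. Then $\Omega Y$ is $(c-2)$-connected and
$\Omega h$ is an $(m-1)$-equivalence. Thus a map of fibrations that restricts to $\Omega h$ on the
fibres satisfies the connectivity assumptions of Corollary \ref{cor:bases}, with $c-1$ in place of
$c$ and with $k=m-c$.

\subsection{Topological complexity}
The number $\TC(X)$ is the genus of the end-point fibration $X^I\to X\times X$, whose fibre is
$\Omega X$. This fibration is natural in $X$, so we obtain the following inequality of
\cite[Section 3.2]{Pav}. See also the comparison result of Garc\'ia-Calcines and Vandembroucq quoted
in \cite[Section 2]{KM}.

\begin{corollary}
If $\hdim(X\times X)<m+c\cdot(\TC(Y)-1)$, then $\TC(X)\le\TC(Y)$.
\end{corollary}

When $h$ is the inclusion of a skeleton, this gives $\TC(Y^{(m)})\le\TC(Y)$ for
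$c\le m<c\cdot(\TC(Y)-1)$.

\subsection{Category}
The number $\cat(X)$ is the genus of the based path fibration $PX\to X$, which is again natural and
has fibre $\Omega X$. This yields the following (compare \cite[Section 3.3]{Pav}).

\begin{corollary}
If $\hdim(X)<m+c\cdot(\cat(Y)-1)$, then $\cat(X)\le\cat(Y)$.
\end{corollary}

A connected non-contractible complex $Y$ has $\cat(Y)\ge2$. Taking $c=1$, we recover the inequality
$\cat(Y^{(m)})\le\cat(Y)$ of \cite{FHT} for all $m\ge1$.

\end{document}
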